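# Lifetimes and Graviton Cascades of Microscopic Black Hole Pairs in Arbitrary States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two microscopic black holes of arbitrary masses, bound by Newtonian gravity and decaying by quadrupole emission of gravitons. We give a rational function of the quantum numbers $n$ and $l$ which bounds from below the total decay rate of every level with $l\ge2$. We prove that the exact rate exceeds it by at most 11.3%, and by less than 2% when $l\ge36$. The ratio of line width to level spacing is therefore of order $l^{-4}$, however large $n$ may be. We also find the mean duration of the entire cascade as $l\to\infty$, uniformly in $n$. It is the classical inspiral time multiplied by a universal function of $l^3/n^2$, and it reduces to the classical time only when $l^3\gg n^2$.

---

In 2000 Mäkelä and Repo [1] studied a gravitational analogue of positronium, made of two Planck-mass Schwarzschild black holes. They summed numerically some three hundred graviton transition rates out of the level $n=100$, $l=50$, found a lifetime of $1.14\times10^{-30}$ s, and concluded that highly excited levels are sharp. Their calculation leaves several questions open. What is the lifetime of an arbitrary level? Do the levels remain sharp as they crowd together below the continuum? How long does the whole sequence of transitions take, and is the answer the classical inspiral time?

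We answer these questions below. The rates of individual transitions are known [2–5], and the classical limit of individual Coulomb matrix elements has been studied in Refs. [3,6,7]. For electric dipole decay, lifetimes are accurately estimated from the classical loss of angular momentum [8], an idea which motivates our choice of sum rule. Page [9] and Chung and Yang [10] have counted the gravitons emitted by a classical Kepler orbit. We know of no earlier formula for the total quadrupole width with a proven error at all quantum numbers, and of no earlier determination of the quantum cascade time.

Let the holes have masses $m_1,m_2$ and reduced mass $\mu$, and put
$$\eta=\frac{\mu}{m_1+m_2},\qquad \alpha=\frac{Gm_1m_2}{\hbar c}.$$
As in Ref. [1], we treat them as point particles. We measure lengths in units of $\hbar/\mu c\alpha$ and energies in units of $\mu c^2\alpha^2$. The radial Hamiltonian and its levels are
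$$H_l=-\frac12\frac{d^2}{dr^2}+\frac{l(l+1)}{2r^2}-\frac1r,\qquad E_n=-\frac1{2n^2}.\tag{1}$$
The real eigenfunctions $u_{nl}$ are normalized with $\langle f,g\rangle=\int_0^\infty fg\,dr$. The speed at periastron is of order $\alpha c/(l+1)$, so this description requires $l+1\gg\alpha$.

The coupling used in Ref. [1] contains only the kinetic stress $p_ap_b$. The stress of the binding field contributes at the same order, as the identity $\frac12\frac{d^2}{dt^2}(x_ax_b)=p_ap_b-x_ax_b/r^3$ shows. Including it gives the standard quadrupole rate [2–5]. For $(n,l)\to(n',l+j)$, summed over final magnetic quantum numbers, this rate is
$$\Gamma_0\,w_j\,\omega^5\langle u_{n',l+j},r^2u_{nl}\rangle^2,\qquad \omega=E_n-E_{n'}>0,\qquad \Gamma_0=\frac25\,\eta\alpha^7\,\frac{\mu c^2}{\hbar},\tag{2}$$
where $j=0,\pm2$ and
$$w_{-2}=\frac{l(l-1)}{4l^2-1},\qquad w_0=\frac{2l(l+1)}{3(2l-1)(2l+3)},\qquad w_2=\frac{(l+1)(l+2)}{(2l+1)(2l+3)}.$$
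We write the sum of all the rates (2) out of a level as $\Gamma_0S_{nl}$. The lifetime is then $\tau_{nl}=1/(\Gamma_0S_{nl})$.

Our first result concerns this sum. Define
$$S^*_{nl}=\frac{8}{n^3(4l^2-1)^2(2l+3)}\left[\frac{3p_l}{l+1}-\frac{q_l}{n^2}\right],\tag{3}$$
$$p_l=20l^2-11l+1,\qquad q_l=28l^3-7l^2-9l+3 .$$
*For all $n>l\ge2$,*
$$S^*_{nl}\le S_{nl}\le(1+\delta_l)\,S^*_{nl},\tag{4}$$
*where*
$$\delta_2=\frac{20}{177},\qquad \delta_l=\frac{16\,l^2(2l^2+2l+3)}{45(l-1)(2l-3)\,p_l}\quad(l\ge3).\tag{5}$$
*For $l=0,1$ one has $S_{nl}\le2/(45n^3)$. The only levels with $S_{nl}=0$ are $1s$, $2s$, $2p$ and $3s$.*

The error $\delta_l$ does not depend on $n$ and decreases with $l$. Rounded upward, it takes the following values.

| $l$ | 2 | 3 | 5 | 10 | 36 | $\infty$ |
|---|---|---|---|---|---|---|
| $\delta_l$ | 11.3% | 9.8% | 4.5% | 2.8% | 2.0% | 1.8% |

The proof has three steps. Appendix A shows that $S^*_{nl}$ is the value of a sum rule. Appendix B bounds the matrix elements in which energy and angular momentum change in opposite directions. Appendix C uses this bound and a second sum rule to control $S_{nl}-S^*_{nl}$.

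For two Planck-mass holes $\Gamma_0=1/(20\,t_{Pl})$, where $t_{Pl}$ is the Planck time. Equation (3) gives $S^*_{100,50}\approx1.989\times10^{-12}$, and hence
$$5.31\times10^{-31}\ \mathrm{s}<\tau_{100,50}<5.43\times10^{-31}\ \mathrm{s}.\tag{6}$$
The value in Ref. [1] is about twice as long. It rests on the incomplete coupling mentioned above, and on level spacings twice those of Eq. (1). Nor does one lifetime characterize the shell $n=100$: Eq. (4) gives about $10^{-33}$ s for $l=10$ and $1.3\times10^{-29}$ s for $l=99$.

The question of sharpness can now be settled for all $n$. Let $\Delta E_n=\mu c^2\alpha^2/n^3$, which lies between the two gaps adjacent to the $n$th shell. As shown in Appendix C, Eq. (4) implies
$$\frac{16}{5}\frac{\eta\alpha^5}{(l+1)^4}\le\frac{\hbar/\tau_{nl}}{\Delta E_n}\le\frac{32}{5}\frac{\eta\alpha^5}{l^4}\qquad(n>l\ge2).\tag{7}$$
Thus these levels are sharp precisely when $l^4\gg\eta\alpha^5$. Raising $n$ at fixed $l$ changes the ratio by no more than a bounded factor.

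Consider next the classical limit. From now on the unit of time is $1/\Gamma_0$. A Kepler orbit with energy $E_n$ and angular momentum $l$ has eccentricity $e=\sqrt{1-s^2}$, where $s=l/n$. According to Peters and Mathews [11,12], it evolves by
$$\frac{dn}{dt}=-\frac{\Pi(s)}{l^7},\qquad \frac{dl}{dt}=-\frac{2(15-7s^2)}{n^3l^4},\qquad \Pi(s)=\frac{425-366s^2+37s^4}{6}.\tag{8}$$
It emits gravitons at the rate $\frac12F(e)\,|dl/dt|$, where $F$ is Page's function, with $F(0)=1$ and $F(1)=248/(45\sqrt3\pi)\approx1.0128$ [9]. In Appendix D we prove that
$$\lim_{l\to\infty}\ \sup_{n>l}\left|\frac{S_{nl}}{S^*_{nl}}-F(e)\right|=0.\tag{9}$$
The lower bound in Eq. (4) is therefore asymptotically exact for circular states. The limiting error $\delta_\infty=4/225$ cannot be replaced by any number below 1.28%.

Finally, consider the whole cascade. Each $l$ occurs once in a shell, so rotational invariance closes the golden-rule master equation on the populations of the levels $(n,l)$. The cascade is thus a Markov chain with the rates (2). Let $T(n,l)$ be the mean time it takes to reach a stable level. The classical counterpart of $T$ is the time [12] in which Eq. (8) leads to coalescence,
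$$T_P(n,l)=n\,l^7\,\Theta(l/n),\tag{10}$$
$$\Theta(s)=\frac{6s}{(1-s^2)^{24/19}(425-121s^2)^{3480/2299}}\int_s^1(1-z^2)^{5/19}(425-121z^2)^{1181/2299}\frac{dz}{z^2}.$$
The function $\Theta$ is positive and continuously differentiable on $[0,1]$, with $\Theta(0)=6/425$ and $\Theta(1)=1/128$.

We also need the classical spectrum of a parabolic orbit [9,13]. In the variable $\xi=l^3\omega/3$, its gravitons have the probability density
$$P(\xi)=\frac{3\sqrt3}{31\pi}\left[(27\xi^3+\xi)K_{1/3}^2(\xi)-9\xi^2K_{1/3}(\xi)K_{2/3}(\xi)+27\xi^3K_{2/3}^2(\xi)\right],\tag{11}$$
with mean $\bar\xi=\Pi(0)/(45F(1))\approx1.554$. Let $\Xi_k$ be a sum of $k$ independent variables with this density, with $\Xi_0=0$, and let $\mathbb E$ denote expectation.

Our second result is that *as $l\to\infty$, uniformly in $n>l$,*
$$T(n,l)=\bigl(1+o(1)\bigr)\,T_P(n,l)\,\Phi\!\left(\frac{l^3}{6n^2}\right),\qquad \Phi(y)=\frac{\bar\xi}{2y}\sum_{k=0}^\infty\mathbb E\left(1+\frac{\Xi_k}{y}\right)^{-3/2}.\tag{12}$$
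*Here $\Phi(y)>1$ for all $y>0$, $\Phi(y)\to1$ as $y\to\infty$, and $\Phi(y)\sim\bar\xi/2y$ as $y\to0$.* The proof is in Appendix E.

Large quantum numbers are therefore not enough to make the inspiral classical. A typical graviton has energy of order $l^{-3}$, and this must also be small compared with the binding energy $1/2n^2$. When $n^2\gg l^3$, almost all of the mean cascade time is spent waiting for the first graviton, and $T/T_P$ is arbitrarily large. Page [14] has found a related classical delay, caused by the finite energy loss at each periastron passage. The delay in Eq. (12) comes instead from the finite energy of one graviton.

To summarize, we have replaced a numerical estimate for one level by a closed formula, with a proven error, for every level with $l\ge2$, and we have determined the asymptotic duration of the cascade. The same sum $S_{nl}$ governs electric quadrupole decay, so Eq. (4) also gives the total E2 widths of hydrogen-like atoms.

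These results are exact statements about the model defined by Eqs. (1) and (2). The model omits horizon absorption, and also post-Newtonian corrections, whose expected relative size is $\alpha^2/l^2$. For Planck-mass holes the lowest values of $l$ lie outside its range, and the cascade presumably ends in a plunge. This does not affect Eq. (12), which remains true if the cascade is stopped as soon as $l$ falls below any fixed value. Unlike Eq. (4), the limits (9) and (12) are proved without a rate of convergence.

## Appendix A: Sum Rules

In this Appendix we evaluate the sums over complete sets of states which are needed later. Put $u=u_{nl}$, $\epsilon=1/n^2$, $L=l(l+1)$ and $\lambda=2l-1$. Then $u''=Wu$, with $W=L/r^2-2/r+\epsilon$. The operator $A_j=E_n-H_{l+j}$ acts by
$$2A_j(fu+gu')=\Bigl(f''+2g'W+gW'-\frac{\Lambda_jf}{r^2}\Bigr)u+\Bigl(2f'+g''-\frac{\Lambda_jg}{r^2}\Bigr)u',\tag{A1}$$
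where $\Lambda_j=j(2l+1+j)$. With $v=r^2u$, this gives
$$\begin{aligned}A_{-2}v&=2(lu+ru'),\\ A_{-2}^2v&=2\Bigl(\epsilon-\frac1r+\frac{l\lambda}{r^2}\Bigr)u+\frac{2\lambda}{r}u',\\ A_{-2}^3v&=\frac{2(4l-3)}{r^3}u+\frac2{r^2}u'.\end{aligned}\tag{A2}$$
The formulas for $A_2$ follow by the substitution $l\to-l-1$. For $j=0$,
$$\begin{gathered}A_0(ru)=u',\qquad A_0v=u+2ru',\qquad A_0^2v=2\Bigl(\epsilon-\frac1r\Bigr)u,\\ A_0\frac ur=\frac{u}{r^3}-\frac{u'}{r^2},\qquad A_0u'=\Bigl(\frac1{r^2}-\frac L{r^3}\Bigr)u.\end{gathered}\tag{A3}$$

Let $M_k=\langle u,r^{-k}u\rangle$. Integration by parts gives, whenever the moments involved are finite,
$$\int\frac{uu'}{r^k}\,dr=\frac k2M_{k+1},\qquad \int\frac{u'^2}{r^k}\,dr=\Bigl[\frac{k(k+1)}2-L\Bigr]M_{k+2}+2M_{k+1}-\epsilon M_k.\tag{A4}$$
We use the standard values $M_1=\epsilon$ and $M_2=2/[n^3(2l+1)]$, and the Kramers–Pasternack relation [15]
$$(k-1)\epsilon M_k-(2k-1)M_{k+1}+\frac k4\bigl[(2l+1)^2-k^2\bigr]M_{k+2}=0,\qquad1\le k\le2l.\tag{A5}$$
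In particular,
$$M_3=\frac{M_2}L,\qquad M_4=\frac{2(3-\epsilon L)}{4L-3}M_3,\qquad M_5=\frac{5M_4-2\epsilon M_3}{3(l-1)(l+2)}.\tag{A6}$$

For an eigenfunction $\varphi$ of $H_{l+j}$ with energy $E_n-\omega$, write $X_j=\langle\varphi,v\rangle$. The symbol $\sum$ includes the integral over the continuum. Its parts with $\omega>0$ and $\omega<0$ are written $\sum_\downarrow$ and $\sum_\uparrow$.

Let $l\ge2$. The functions $v$, $A_{-2}v$ and $A_{-2}^2v$ are each $r^{l-1}e^{-r/n}$ times a polynomial, so they lie in the domain of $H_{l-2}$. The spectral theorem and Eqs. (A2) and (A4) give
$$\sum\omega^5X_{-2}^2=\langle A_{-2}^2v,A_{-2}^3v\rangle=4\Bigl[\lambda\epsilon M_3-\tfrac12M_4+3\lambda l(l+2)M_5\Bigr].$$
Inserting Eq. (A6), we obtain the first sum rule,
$$w_{-2}\sum\omega^5X_{-2}^2=\frac{4lM_3\,[3p_l-\epsilon(l+1)q_l]}{(4l^2-1)(4L-3)}=S^*_{nl}.\tag{A7}$$

Now let $j=0$ and $l\ge1$, and put $I=\langle\varphi,u/r\rangle$. For $\omega\ne0$, Eq. (A3) gives $\omega^2X_0=-2I$, so that
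$$B:=|\omega|^5X_0^2=4|\omega|I^2 .$$
Both $u/r$ and $u'$ are $O(r^l)$ at the origin. They lie in the form domain of $H_l$, and the form can be integrated by parts without boundary terms. Hence
$$\sum\nolimits_\uparrow B-\sum\nolimits_\downarrow B=-4\Bigl\langle\frac ur,A_0\frac ur\Bigr\rangle=2M_4,\tag{A8}$$
and we obtain the second sum rule,
$$Z:=-\sum\omega I\,\langle\varphi,u'\rangle=LM_4-M_3=\frac{2L+3-2\epsilon L^2}{4L-3}M_3.\tag{A9}$$

## Appendix B: Transitions in Which Energy and Angular Momentum Change Oppositely

In this Appendix we prove a quantitative quadrupole version of Bethe's rule that such transitions are weak [16]. The ladder operators, and their use to derive recurrences in $l$, are due to Infeld and Hull [17].

Fix a bound shell with principal number $n$, and write $u_l=u_{nl}$ and $\epsilon=1/n^2$. Let $\varphi_l$ be the eigenfunctions, bound or continuum, at a higher energy $E_n+\Omega$, where $\Omega>0$. In Appendix C the decaying level will play each of these two roles. Define
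$$a_l=1-\epsilon l^2,\qquad \bar a_l=a_l+2\Omega l^2,\qquad b_l=\frac d{dr}+\frac lr-\frac1l .$$
Then $l\,b_lu_l=\sqrt{a_l}\,u_{l-1}$ and $l\,b_l^\dagger u_{l-1}=\sqrt{a_l}\,u_l$. The same relations hold for $\varphi_l$, with $\bar a_l$ in place of $a_l$. Put
$$I_l=\langle\varphi_l,u_l/r\rangle,\quad Y_l=\langle\varphi_l,u_l'\rangle,\quad Q_l=\langle\varphi_l,r^2u_l\rangle=-\frac{2I_l}{\Omega^2},\quad R_l=\langle\varphi_{l-2},r^2u_l\rangle .$$
Our aim is to bound $R_l$ in terms of the $Q$'s.

### 1. A positive recursion

Define $t_{n-1}=1$ and
$$t_{l-1}=1+\frac{a_lt_l}{D_l},\qquad D_l=\bar a_l+\Omega lt_l .\tag{B1}$$
The right side of the recursion equals $1+[1/t_l+\Omega(2l^2/t_l+l)/a_l]^{-1}$. It increases with $t_l$ and, at fixed $t_l$, decreases with $l$. Downward induction therefore gives
$$t_0\ge t_1\ge\dots\ge t_{n-1}=1.\tag{B2}$$
We claim that
$$Y_l=(l+t_l)I_l,\qquad I_l=\frac{\sqrt{a_l\bar a_l}}{D_l}\,I_{l-1}.\tag{B3}$$
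The first relation holds at $l=n-1$, because $u_{n-1}\propto r^ne^{-r/n}$. Evaluate each of $\langle\varphi_{l-1},u_l\rangle$ and $\langle\varphi_l,u_{l-1}\rangle$ in two ways with the ladder operators, using $\langle\varphi_l,u_l\rangle=0$. The result is
$$lI_{l-1}-Y_{l-1}=\sqrt{a_l/\bar a_l}\,(lI_l-Y_l),\qquad lI_{l-1}+Y_{l-1}=\sqrt{\bar a_l/a_l}\,(lI_l+Y_l).$$
Suppose that $Y_l=(l+t_l)I_l$. The sum of these two equations is the second relation in (B3). The first equation then gives $Y_{l-1}=(l+a_lt_l/D_l)I_{l-1}$, which completes the induction.

### 2. The quadrupole matrix element

Let $2\le l\le n-1$. By Eq. (A2), $-\Omega R_l=2\langle\varphi_{l-2},lu_l+ru_l'\rangle$. Direct differentiation, using $u_l''=Wu_l$, gives
$$\begin{aligned}l(l-1)\,b_l^\dagger b_{l-1}^\dagger(lu_l+ru_l')={}&\Bigl[\frac{l(2l^2-3l+2)}r+(2l-1)\epsilon r+\text{const}\Bigr]u_l\\&+\Bigl[\bigl(1+\epsilon l(l-1)\bigr)r-(2l-1)(l-2)\Bigr]u_l'.\end{aligned}$$
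Take the inner product with $\varphi_l$. The constant drops out by orthogonality, and Eq. (A3) gives $\langle\varphi_l,ru_l\rangle=-Y_l/\Omega$ and $\langle\varphi_l,ru_l'\rangle=I_l/\Omega$. With Eq. (B3) we find
$$R_l=\frac{t_l\sigma_l}{\sqrt{\bar a_l\bar a_{l-1}}}\,Q_l,\qquad \sigma_l=\frac{\bar a_l}{t_l}-(2l-1)d_l,\qquad d_l=\epsilon+(l-2)\Omega .\tag{B4}$$

The two terms of $\sigma_l$ can nearly cancel, so we rewrite it as a sum of positive terms. Let $\gamma_l=2\epsilon+(5l-2)\Omega$. One checks that
$$\bar a_l-a_{l+1}=(2l+1)d_{l+1}+(l+1)\Omega=(2l-1)d_l+\gamma_l .$$
For $l\le n-2$, the first equality turns Eq. (B1) into $a_{l+1}/(t_l-1)=\sigma_{l+1}+\bar a_l-a_{l+1}$. Multiplying by $1-1/t_l$ and using the second equality, we get
$$\sigma_l=\gamma_l+\Bigl(1-\frac1{t_l}\Bigr)\sigma_{l+1}.\tag{B5}$$
Moreover $\sigma_{n-1}=\gamma_{n-1}$, since $a_n=0$. Iterating Eq. (B5) and using Eq. (B2) gives
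$$0<\sigma_l\le\sum_{k\ge0}\Bigl(1-\frac1{t_l}\Bigr)^k(\gamma_l+5k\Omega)=t_l\bigl[2\epsilon+(5l+5t_l-7)\Omega\bigr].\tag{B6}$$

### 3. The bounds

Put $\chi_l=t_l\sigma_l/\bar a_l$, so that $0<\chi_l<1$. We have $\bar a_l/\bar a_{l-1}\le l^2/(l-1)^2$, $a_l\le\bar a_{l-1}$ and $a_l\le\bar a_l\le D_l$. Equations (B3) and (B4) therefore imply
$$|R_l|\le\frac l{l-1}\chi_l|Q_l|,\qquad |R_l|\le\chi_l|Q_{l-1}|\le\chi_l|Q_{l-2}|.\tag{B7}$$

For $l\ge3$, set $\theta=2t_l/(2l-3)$. By Eq. (B6),
$$\frac{\chi_l}{1-\chi_l}=\frac{\sigma_l}{(2l-1)d_l}\le\frac{t_l(5l+5t_l-7)}{(2l-1)(l-2)}\le\frac52\theta(1+\theta)=:x .$$
The first inequality follows by comparing the coefficients of $\epsilon$ and of $\Omega$, and the second by comparing those of $t_l$ and of $t_l^2$. Now
$$(3+8\theta)(1+x)^2-15x^2=(5\theta^2-2)^2+2\theta(5\theta^2-3)^2+5\theta-1 .$$
This is positive for $\theta\ge1/5$. It is also positive for $0\le\theta<1/5$, where the first square exceeds 1. Hence $\chi_l^2\le x^2/(1+x)^2\le(3+8\theta)/15$, that is,
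$$\chi_l^2\le\frac15+\frac{16\,t_l}{15(2l-3)}\qquad(l\ge3).\tag{B8}$$

## Appendix C: Total Transition Rates

In this Appendix we prove Eqs. (4) and (7). Again $u=u_{nl}$ is the decaying state, at first with $l\ge1$. To every other eigenfunction $\varphi$ of $H_l$ we assign the number $t=t_l\ge1$ of Appendix B, taking the lower of the two energies as the bound shell there.

If $\omega<0$, Eq. (B3) gives $\langle\varphi,u'\rangle=(l+t)I$. If $\omega>0$, it gives $\langle\varphi,u'\rangle=-\langle u,\varphi'\rangle=-(l+t)I$. All terms of Eq. (A9) thus have the same sign, and
$$\sum(l+t)B=4Z.\tag{C1}$$

### 1. The case $l\ge2$

By Eq. (A7),
$$S_{nl}-S^*_{nl}=w_{-2}\sum\nolimits_\uparrow|\omega|^5X_{-2}^2+w_0\sum\nolimits_\downarrow B+w_2\sum\nolimits_\downarrow\omega^5X_2^2 .\tag{C2}$$
Every term is nonnegative, which proves the lower bound in Eq. (4). In fact the transitions with $j=-2$ alone have total rate at least $S^*_{nl}$.

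In the first sum $X_{-2}$ is an element $R_l$, with $u$ in the lower shell. In the last sum $X_2$ is an element $R_{l+2}$, with $u$ in the upper shell. Comparing with $X_0$ at the same energy by Eq. (B7), we obtain
$$S_{nl}-S^*_{nl}\le\tilde w\sum\nolimits_\uparrow\chi_l^2B+\sum\nolimits_\downarrow(w_0+w_2\chi_{l+2}^2)B,\qquad \tilde w=\frac{l^3}{(l-1)(4l^2-1)}.\tag{C3}$$
Here $\chi_{l+2}$ is read as zero if the lower shell contains no state with angular momentum $l+2$.

Suppose that $l\ge3$, and put $C=16\tilde w/[15(2l-3)]$. Both $w_2$ and $\frac32w_0$ are at most $l/[4(l-1)]\le\tilde w$. By Eqs. (B2) and (B8), both $\tilde w\chi_l^2$ and $w_2\chi_{l+2}^2$ are then at most $\tilde w/5+Ct$. By Eq. (A8), $\sum_\downarrow B\le\frac12\sum B$. Since $\frac15\tilde w+\frac13\tilde w=C(l-\frac32)$, it follows that
$$S_{nl}-S^*_{nl}\le C\sum(l+t)B=4CZ.\tag{C4}$$
For $l=2$ we have $\tilde w=w_0+w_2=8/15$. Using only $\chi\le1$ and $l+t\ge3$, we obtain Eq. (C4) with $C=8/45$.

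Equations (A7) and (A9) give
$$\frac{4Z}{S^*_{nl}}=\frac{4l^2-1}{l}\;\frac{2L+3-2\epsilon L^2}{3p_l-\epsilon(l+1)q_l}.\tag{C5}$$
The denominator is positive for $\epsilon\le(l+1)^{-2}$, because
$$3(l+1)p_l-q_l=l(2l+3)(16l-7).\tag{C6}$$
The ratio (C5) decreases with $\epsilon$, because $q_l\le2lp_l$ and $2L+3\le3L$ imply $(2L+3)(l+1)q_l\le6L^2p_l$. Its value at $\epsilon=0$, multiplied by $C$, is $\delta_l$. This proves Eq. (4).

Next, $n^3S^*_{nl}$ increases with $n$. Evaluating it at $n=l+1$ by Eq. (C6), and at $n=\infty$ with $p_l\le20l^2$ and $(4l^2-1)^2(2l+3)\ge32l^5$, we find
$$\frac8{(l+1)^4}\le\frac{8l(16l-7)}{(l+1)^2(4l^2-1)^2}\le n^3S^*_{nl}\le\frac{15}{l^3(l+1)}.$$
Since $\delta_l\le1/l$ for $l\le4$ and $\delta_l<1/15$ for $l\ge5$,
$$\frac8{(l+1)^4}\le n^3S_{nl}\le\frac{16}{l^4}.\tag{C7}$$
Multiplication by $\frac25\eta\alpha^5$ gives Eq. (7).

As a check, the level $3d$ decays only to $1s$ and $2s$. The two elementary integrals contribute $1/144$ and approximately $0.00060$ to $S_{32}$. The first reproduces the rate in Ref. [2]. Their sum is about $1.03$ times $S^*_{32}=16/2187$.

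### 2. The cases $l=0,1$

For $l=1$, Eq. (C1) gives $\sum B\le2Z$. Together with Eq. (A8), this yields
$$\sum\nolimits_\downarrow B\le Z-M_4=\frac{1-4\epsilon}{15n^3}.$$
By Eq. (B7), $|R_3|\le|Q_1|$ and $|R_2|\le|Q_1|$. The angular weights add up to $2/3$, so both $S_{n1}$ and $S_{n0}$ are at most $2/3$ of this sum. Hence they are at most $2/(45n^3)$.

The levels $1s$, $2s$, $2p$ and $3s$ have no allowed final state. For the others, the Laplace transform of a Laguerre polynomial gives, for $n>l+1$,
$$\langle u_{nl},u_{l+1,l}/r\rangle=\frac{c_l}{n^{3/2}}\Bigl(\frac1n+\frac1{l+1}\Bigr)^{-2l-2}\Bigl(\frac{n-l-1}{n+l+1}\Bigr)^{n-l-1}\prod_{k=1}^l\sqrt{1-\frac{k^2}{n^2}},$$
with $c_l>0$ independent of $n$. After multiplication by $n^{3/2}$, this is positive and has a positive limit as $n\to\infty$. For the lower state $3d$ and a bound upper state, Eq. (B4) also gives $|R_2|\ge\gamma_2|Q_2|\ge\frac29|Q_2|$. The rates of $np\to2p$ for $n\ge3$, and of $ns\to3d$ for $n\ge4$, are therefore at least a positive constant times $n^{-3}$.

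## Appendix D: The Limit of Large Angular Momentum

In this Appendix we prove that the graviton spectrum converges to the classical one. From now on $K$ denotes positive constants independent of $n$ and $l$.

We first control soft gravitons. For $l\ge2$, Eqs. (A2)–(A6) show that $\|A_0^2v\|^2$ and $\|A_{-2}^2v\|^2$ are at most $KM_2$. For downward transitions $|X_2|\le|X_0|$, by Eq. (B7). Hence $\sum_\downarrow\omega^4X_j^2\le K/(n^3l)$ for each $j$, and
$$n^3l^4\sum_{0<l^3\omega<x}\omega^5X_j^2\le Kx.\tag{D1}$$

Let $\nu_j$ be the measure on the real line which gives the weight $n^3l^7w_j\omega^6X_j^2$ to the point $x=l^3\omega$, with all eigenfunctions of $H_{l+j}$ included. Then
$$n^3l^4S_{nl}=\sum_j\int_{x>0}\frac{d\nu_j}x .$$
Take any sequence of levels with $l\to\infty$ and $l/n\to s\in[0,1]$. We show that all moments of $\nu_j$ converge.

Set $\rho=r/l^2$ and $U=\rho^{-2}-2\rho^{-1}+s^2$. Represent the function $f(\rho)u+g(\rho)\,lu'$ by the pair $(f,g)$. By Eq. (A1), the action of $l^3A_j$ on pairs of Laurent polynomials converges, coefficient by coefficient, to
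$$(f,g)\mapsto\Bigl(g'U+\tfrac12gU'-\frac{jf}{\rho^2},\ f'-\frac{jg}{\rho^2}\Bigr).\tag{D2}$$
For fixed $a,b\ge0$,
$$\int x^{a+b}d\nu_j=w_j\Bigl(\frac nl\Bigr)^3\bigl\langle(l^3A_j)^{a+3}\rho^2u,\ (l^3A_j)^{b+3}\rho^2u\bigr\rangle .$$
The required domain conditions hold for large $l$, since $u=O(r^{l+1})$. By Eqs. (A1)–(A3), after three or more steps both $f$ and $g$ are polynomials in $1/\rho$ divisible by $\rho^{-2}$. By Eq. (A4), the inner product of two such pairs is the expectation of $f_1f_2-g_1g_2U$, plus a polynomial of the same kind whose coefficients tend to zero.

Now let $\rho(t),\phi(t)$ be the Kepler orbit with $\dot\rho^2=-U$ and $\dot\phi=\rho^{-2}$. Write $\oint$ for the integral over one period, or over the whole parabola if $s=0$. Then
$$\Bigl(\frac nl\Bigr)^3\langle u,\rho^{-k}u\rangle\to\frac1{2\pi}\oint\rho^{-k}dt\qquad(k\ge2).$$
Indeed, for $k=2,3$ the limit and the integral are both 1. For higher $k$, the limit of Eq. (A5) is the recurrence which follows from $\oint d(\rho^{1-k}\dot\rho)=0$.

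The map (D2) is exactly the action of $i\,d/dt$ on $(f+ig\dot\rho)e^{ij\phi}$. Consequently
$$\int x^kd\nu_j\to\frac{w_j^\infty}{2\pi}\oint\bar z_j\Bigl(i\frac d{dt}\Bigr)^kz_j\,dt,\qquad z_j=\frac{d^3}{dt^3}\bigl(\rho^2e^{ij\phi}\bigr),$$
with $w_{\pm2}^\infty=1/4$ and $w_0^\infty=1/6$. These are the moments of the three azimuthal components $\nu_j^{\rm cl}$ of the classical quadrupole power spectrum.

Each application of (D2) raises the degree in $1/\rho$ by at most three. It multiplies the sum of the absolute values of the coefficients by at most a constant times the degree. Since $1/\rho\le2$ on the orbit, the $k$th limiting moment is at most $K^{k+1}k!$ in modulus. Such moments determine the measure, so $\nu_j\to\nu_j^{\rm cl}$ weakly [18].

By Eq. (D1), the convergence persists after restriction to $x>0$, with or without the weight $1/x$. The limits are the classical fluxes of energy, angular momentum and graviton number [9,11,12]:
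$$\begin{gathered}\sum_j\int_{x>0}d\nu_j\to\Pi(s),\qquad \sum_jj\int_{x>0}\frac{d\nu_j}x\to-2(15-7s^2),\\ n^3l^4S_{nl}\to(15-7s^2)F(e).\end{gathered}\tag{D3}$$
For $s=0$, the distribution of $\xi=l^3\omega/3$ in one emission likewise converges to Eq. (11).

Equation (3) gives $n^3l^4S^*_{nl}\to15-7s^2$. These limits hold along every sequence with $l/n\to s$, and $[0,1]$ is compact. The limit function is therefore continuous and the convergence uniform, which proves Eq. (9).

## Appendix E: Duration of the Cascade

In this Appendix we prove Eq. (12). We write $(n',l')$ for the level reached from $(n,l)$ in one emission, so that
$$T(n,l)=1/S_{nl}+\mathbb E\,T(n',l').\tag{E1}$$

### 1. A bound for all levels

We first show that
$$T(n,l)\le K\bigl[n(l+1)^7+n^3(l+1)^4\bigr].\tag{E2}$$
Three facts about unstable levels are needed.

(i) $1/S_{nl}\le Kn^3(l+1)^4$, by Appendix C.

(ii) For $l\ge2$, the probability that $l'=l-2$ is at least $S^*_{nl}/S_{nl}>3/4$.

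(iii) With probability at least $1/K$, one has $\omega\ge1/[K(l+1)^3]$. For $l\ge2$ this follows from Eqs. (C7) and (D1). For $l=0,1$ it follows from the rates of $ns\to3d$ and $np\to2p$.

Put $\beta=\min\{1,n^2/(l+1)^3\}$. Since $n'=n(1+2n^2\omega)^{-1/2}$, fact (iii) gives a constant $\kappa>0$ such that $\mathbb E\,n'^k\le(1-\kappa\beta)n^k$ for $k=1,3$.

Let $h(l)$ be $(l+b)^7$ or $(l+b)^4$, where $b$ is a large constant. For $l\ge2$ we then have $h(l')\ge h(l)/2$, and $\mathbb E\,h(l')\le h(l)$ by (ii). Hence
$$\mathbb E\bigl[n'^kh(l')\bigr]=n^k\,\mathbb E\,h(l')-\mathbb E\bigl[(n^k-n'^k)h(l')\bigr]\le\bigl(1-\tfrac12\kappa\beta\bigr)n^kh(l).$$
For $l\le1$ the same conclusion holds for large $b$, because $\beta=1$ and $h(l')\le(1+2/b)^7h(l)$. Thus $V=n(l+b)^7+n^3(l+b)^4$ satisfies
$$V(n,l)-\mathbb E\,V(n',l')\ge\tfrac12\kappa\beta V(n,l)\ge\tfrac12\kappa n^3(l+1)^4 .$$
By (i), Eq. (E1) and induction on $n$, we get $T\le KV$. This is Eq. (E2).

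### 2. The function $\Phi$

Let $N(z)=\sum_{k\ge0}\mathrm{Prob}(\Xi_k\le z)$ be the renewal function. The sum in Eq. (12) equals
$$\Psi(y)=\frac32\int_0^\infty\frac{N(yz)\,dz}{(1+z)^{5/2}}.$$
Elementary renewal theory [18] gives $z/\bar\xi<N(z)\le K(1+z)$, $N(0+)=1$, and $N(z)/z\to1/\bar\xi$ as $z\to\infty$. It follows that $\Psi(y)>2y/\bar\xi$. By dominated convergence, $\Psi$ is continuous on $[0,\infty)$, $\Psi(0)=1$, and $\Psi(y)/y\to2/\bar\xi$. These are the stated properties of $\Phi=\bar\xi\Psi/2y$.

To prove Eq. (12) uniformly, it now suffices to consider sequences with $l\to\infty$ along which $y=l^3/6n^2$ has a limit in $[0,\infty]$.

### 3. The case $y\to\infty$

The generator $\mathcal L$ of the chain acts on $T_P$ by
$$\mathcal LT_P=\sum_j\int_{x>0}\frac{T_P(n',l+j)-T_P(n,l)}{n^3l^4}\,\frac{d\nu_j}x,\qquad n'=n\Bigl(1+\frac x{3y}\Bigr)^{-1/2}.$$
We have $\partial_nT_P=l^7(\Theta-s\Theta')$, $\partial_lT_P=nl^6(7\Theta+s\Theta')$ and $0\le n-n'\le xn^3/l^3$. By the mean value theorem, the first fraction in the integrand is at most $K(1+x)$ in modulus. If $y\to\infty$ and $l/n\to s$, it converges, uniformly for bounded $x$, to
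$$-x(\Theta-s\Theta')+js^2(7\Theta+s\Theta').$$
Appendix D then gives
$$\mathcal LT_P\to-\Pi(s)(\Theta-s\Theta')-2s^2(15-7s^2)(7\Theta+s\Theta')=-1 .$$
The last equality is the statement that $dT_P/dt=-1$ under Eq. (8). By compactness in $s$, $\mathcal LT_P\to-1$ along every sequence with $y\to\infty$.

Fix $0<\zeta<1$, and stop the cascade at the first time $t_*$ at which the angular momentum is at most $\zeta l$. The principal quantum number never increases, so at all earlier levels the parameter $y$ is at least $\zeta^3$ times its initial value. Hence $\mathcal LT_P=-1+o(1)$ uniformly on these levels, and Dynkin's formula gives
$$(1+o(1))\,\mathbb E\,t_*=T_P(n,l)-\mathbb E\,T_P(n_*,l_*),$$
where $(n_*,l_*)$ is the level at time $t_*$. By Eqs. (10) and (E2), both $T_P(n_*,l_*)$ and $T(n_*,l_*)$ are at most $(K\zeta^7+o(1))\,nl^7$. Since $T(n,l)=\mathbb E\,t_*+\mathbb E\,T(n_*,l_*)$, letting $\zeta\to0$ proves that $T/T_P\to1$.

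### 4. The case of a finite limit of $y$

Now $l^2/n^2=6y/l\to0$. Let $(n_k,l_k)$ be the level after $k$ emissions, and let $\xi_i=l^3\omega_i/3$ be the scaled energy of the $i$th graviton. Energy conservation reads
$$\frac{n_k}n=\Bigl(1+\frac{\xi_1+\dots+\xi_k}y\Bigr)^{-1/2}.$$
Fix an integer $m$. For $k\le m$ we have $l_k/l\to1$. Also $l_k/n_k\to0$ in probability, provided that $\xi_1,\dots,\xi_k$ are bounded in probability. Appendix D and induction on $k$ therefore show that $\xi_1,\dots,\xi_m$ converge jointly to independent variables with the density (11).

By Eq. (D3), the lifetime of the $k$th level, divided by $n_k^3l^4$, tends in probability to $1/(15F(1))$. It is bounded by Eq. (C7). The mean time taken by the first $m$ emissions, divided by $n^3l^4$, thus converges to
$$\frac1{15F(1)}\sum_{k<m}\mathbb E\Bigl(1+\frac{\Xi_k}y\Bigr)^{-3/2},$$
where $y$ now denotes the limit. For $y=0$ only the term $k=0$ survives.

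By Eq. (E2), the remaining mean time, divided by $n^3l^4$, is asymptotically at most $K(1+y)\,\mathbb E(1+\Xi_m/y)^{-1/2}$. This tends to zero as $m\to\infty$. Therefore
$$\frac{T(n,l)}{n^3l^4}\to\frac{\Psi(y)}{15F(1)}.$$
On the other hand, $T_P\Phi/(n^3l^4)=3\bar\xi\,\Theta(l/n)\Psi$, and $3\bar\xi\,\Theta(0)=1/(15F(1))$. The two limits agree and are positive, which completes the proof of Eq. (12).

Finally, suppose that the cascade is stopped when the angular momentum falls below a fixed value. By Eq. (E2), the omitted mean time is $O(n^3)$. This is negligible, because $T\ge1/S_{nl}\ge n^3l^4/16$.
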